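\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{A short proof of RSK inversion for the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

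\begin{abstract}
Dauvergne and Vir\'ag showed that the directed landscape on a half-plane can be recovered from a sequence of independent Brownian motions, given by its multi-path Busemann functions. Last passage percolation across shears of these Brownian motions converges to the landscape in probability. We give a short proof of this theorem.

The main new ingredient is deterministic. The difference between a multi-path last passage profile with one moving endpoint and a single-path profile cannot go down, then up, then down again. This rule forces the sheared models to be Cauchy in probability. No geodesic or optimizer in the directed landscape has to be examined.
\end{abstract}

\tableofcontents

\section{Introduction}

The Robinson--Schensted--Knuth (RSK) correspondence encodes an array of weights by the largest total weights of disjoint paths leaving one corner. The encoding loses no information. Solvable last passage models scale to the directed landscape $\cL$ \cite{DOV}, and the weights of disjoint paths survive in this limit \cite{DZ}. So RSK has a scaling limit. The classical inverse algorithms have no evident limit, and it is not clear that the limiting map is still injective.

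Dauvergne and Vir\'ag \cite{DV} proved that it is, and found an explicit inverse on the half-plane. Our purpose is to give a much shorter proof of their result.

\subsection{The main result: inverting RSK on the half-plane}

On the half-plane $\{t\le 0\}$, RSK sends $\cL$ to the sequence of functions $B=(B_1,B_2,\dots)$ given by
\begin{equation}\label{E:RSK}
\sum_{i=1}^k B_i(x)=\lim_{t\to-\infty}\cL(0^k,t;x^k,0)-\cL(0^k,t;0^k,0).
\end{equation}
Here $x^k=(x,\dots,x)\in\R^k$, and the terms on the right are maximal lengths of $k$ disjoint paths. To go back, one takes multi-path Busemann functions in $B$ itself. This produces a new environment $B^a$ for every $a\in\R$, the \textbf{Busemann shear} of $B$. Let $\cL^a$ be rescaled last passage percolation across $B^a$.

\begin{theorem}[Theorem 1.6, \cite{DV}]\label{T:intro}
The limits \eqref{E:RSK} exist almost surely and the $B_i$ are independent Brownian motions. As $a\to-\infty$ we have $\cL^a\to\cL$ in probability, uniformly on compact subsets of $\{s<t\le0\}$. In particular, RSK on the half-plane is an almost sure bijection.
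\end{theorem}

Section \ref{S:results} has the definitions and a more detailed statement.

\subsection{Proof strategy}

We start from the Brownian motions and show that $\cL^a$ is Cauchy in probability. There are three steps.

The first step is a rule of signs. Take a $k$-path last passage value from a single point to $(x,\dots,x,y)$, and subtract a single-path value from any other point to $y$. As a function of $y$, this difference never follows the pattern down, up, down. The proof is an exchange of paths.

The second step places $B^b$ and $B^a$, for $b<a$, on the two axes of a quadrant whose edges carry Brownian motions related by Pitman transforms. This array shows that single-path values across the top lines of $B^a$ are multi-path values in an environment that begins like $B^b$. It also gives the existence and the group law of the shear.

The third step combines the two. If $(\cL,\cL')$ is a subsequential limit in law of $(\cL^b,\cL^a)$, then
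\[
y\mapsto \cL'(x,-1;y,0)-\cL(z,-1;y,0)
\]
obeys the rule of signs. For $z>x$ this function has negative asymptotic slope at both ends, so it is nonincreasing everywhere. Letting $z\downarrow x$ gives a monotone difference of two Airy processes, which must vanish. Thus two sides of a large square in the array give nearly the same Airy sheet. By symmetry so do the other two sides, and following an antidiagonal of squares handles all earlier time intervals.

\subsection{Future research directions}

The rule of signs is exact in the prelimit, so it may help with the problem of convergence rates posed in \cite{DV}. It also suggests the following question.

\begin{problem}
Is there a version of Proposition \ref{P:signs} for polymer partition functions that recovers the noise of the KPZ equation from its multi-path Busemann functions?
\end{problem}

\subsection{Background and related work}

The only earlier proof of Theorem \ref{T:intro} that we know of is the one in \cite{DV}. It constructs an action of the biHecke monoid, and develops semi-infinite optimizers and Busemann functions with several directions in both models. It then shows that large optimizers in $\cL$ converge to slits, recovers $\cL$ from Busemann functions that avoid two slits, and upgrades measurability to convergence. None of these steps appears here. We use no result of \cite{DV} and no prior theory of semi-infinite geodesics. Our inputs are listed in Section \ref{SS:inputs}. The monoid action and the identities for mixed directions in \cite{DV} are separate results, which we do not reprove.

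Several of our ideas do come from \cite{DV}. The shear is theirs, as is its description by swapping blocks of lines. So is the observation that paths frozen on the top lines turn interior last passage problems into multi-path values. They also use ergodicity of the Airy process to fix additive constants.

Arrays of Pitman transforms go back to \cite{OY,BBO}, and the isometry they satisfy to \cite{NY,BBO,DOV}. For related descriptions of Busemann processes, see \cite{SS,BEMSS}. Trapping a Busemann limit between stationary solutions is a standard method \cite{CP,GRS}. The rule of signs is a relative of the monotonicity of single-path difference profiles \cite{BGH}, and resembles variation diminishing in total positivity \cite{Karlin}. We have not seen it, or the antidiagonal argument, elsewhere.

Other reconstruction theorems for $\cL$ appear in \cite{Dau,RV,KPZfp}; the last of these uses Theorem \ref{T:intro} as an input. Dauvergne and Syed \cite{DS} recently simplified the proof of convergence in law to the Airy sheet. We take convergence in law as given.

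\section{The main result in detail}\label{S:results}

A \textbf{line} is a continuous function $\R\to\R$ that vanishes at $0$. Whenever an operation on lines destroys this normalization, we restore it by subtracting a constant. A line has \textbf{slope} $a$ if it equals $ax+o(|x|)$ as $x\to\pm\infty$. An \textbf{environment} is a finite or infinite sequence of lines $f=(f_1,f_2,\dots)$, listed from the top down. It is \textbf{Brownian of drift $a$} if its lines are independent two-sided Brownian motions of variance $2$ and drift $a$.

A \textbf{path} from $(x,n)$ to $(y,m)$ is a vector $x=\pi_n\le\pi_{n-1}\le\dots\le\pi_{m-1}=y$. It occupies line $i$ during $[\pi_i,\pi_{i-1}]$ and has \textbf{length}
\[
\|\pi\|_f=\sum_{i=m}^n f_i(\pi_{i-1})-f_i(\pi_i).
\]
Paths $\pi^1,\dots,\pi^k$ from line $n$ to line $m$ form a \textbf{disjoint tuple} if each leaves every line no later than the next one enters it:
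\begin{equation}\label{E:disjoint}
\pi^j_{i-1}\le \pi^{j+1}_i,\qquad m\le i\le n,\quad 1\le j<k.
\end{equation}
Let $\R^k_\le$ be the set of nondecreasing vectors in $\R^k$. For $\bx,\by\in\R^k_\le$, let $f[(\bx,n)\to(\by,m)]$ be the largest total length of a disjoint tuple in which $\pi^j$ goes from $(x_j,n)$ to $(y_j,m)$. It is $-\infty$ if there is no such tuple. A maximizer is an \textbf{optimizer}, or a \textbf{geodesic} if $k=1$.

For an infinite environment $f$ and $a>0$, define the Busemann shear $f^a$ by
\begin{equation}\label{E:shear}
\sum_{i=1}^k f^a_i(x)=\lim_{t\to-\infty} f[(t^k,\fl{a^2|t|/2})\to(x^k,1)]-f[(t^k,\fl{a^2|t|/2})\to(0^k,1)].
\end{equation}
Set $f^0=f$ and $f^{-a}=R((Rf)^a)$, where $Rf(x)=f(-x)$.

Let $\fX$ be the space of all $(\bx,s;\by,t)$ with $s<t\le0$ and $\bx,\by\in\R^k_\le$ for some $k$. For $a<0$, write $(\bx,s)_a=(\bx-as/4,\fl{sa^3/8}+1)$ and define on $\fX$
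\begin{equation}\label{E:La}
\cL^a(\bx,s;\by,t)=B^a[(\bx,s)_a\to(\by,t)_a]-\frac{ka^2}{4}(t-s).
\end{equation}
The directed landscape extends to $\fX$ by maximizing the total length of $k$ disjoint paths \cite[Definition 1.1]{DZ}. We only need to know that these extended values are determined by the single-path values with times in $[s,t]$.

\begin{theorem}\label{T:main}
Let $B=(B_i,i\in\N)$ be Brownian of drift $0$.
\begin{enumerate}
\item (Measure preservation and group law) For each $a\in\R$, the shear $B^a$ exists almost surely and is Brownian of drift $a$. For all $a,b\in\R$, almost surely $(B^a)^b=B^{a+b}$.
\item (Explicit inversion) As $a\to-\infty$, the functions $\cL^a$ converge in probability, uniformly on compact subsets of $\fX$. The limit $\cL$ is a directed landscape restricted to $\{t\le0\}$.
\item (Busemann relation) For each $a\in\R$, almost surely, for all $k\in\N$ and $x\in\R$,
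\[
\sum_{i=1}^k B^a_i(x)=\lim_{t\to-\infty}\cL((a|t|/2)^k,t;x^k,0)-\cL((a|t|/2)^k,t;0^k,0).
\]
\end{enumerate}
\end{theorem}

Part 2 makes $\cL$ a function of $B$, and part 3 with $a=0$ says that $B$ is the image of $\cL$ under \eqref{E:RSK}. So if we start instead from any directed landscape, the limits \eqref{E:RSK} exist almost surely, and the resulting pair $(\cL,B)$ has the same law as the pair in Theorem \ref{T:main}. Theorem \ref{T:intro} follows.

\section{Preliminaries}

\subsection{Brownian last passage and the directed landscape}\label{SS:inputs}

Apart from textbook probability, we use the following three results.

\begin{theorem}\label{T:inputs}
The extended directed landscape $\cL$ is continuous and has these properties.
\begin{enumerate}
\item (Convergence in law: \cite[Theorem 1.5]{DOV}, \cite[Theorems 1.5, 1.6]{DZ}) If each $B^a$ in \eqref{E:La} is Brownian of drift $a$, then $\cL^a\to\cL$ in law as $a\to-\infty$, uniformly on compact sets.
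\item (Metric composition: \cite[Definition 10.1]{DOV}) Almost surely, for all $x,y$ and $r<s<t$,
\[
\cL(x,r;y,t)=\max_z\ \cL(x,r;z,s)+\cL(z,s;y,t).
\]
\item (Shape: \cite[Corollary 10.7]{DOV}) For each $\delta>0$ there is a random $C<\infty$ such that for all $u=(x,s;y,t)$ with $t-s\ge\delta$,
\[
\Big|\cL(u)+\frac{(x-y)^2}{t-s}\Big|\le C(t-s)^{1/3}\log^2(2+\|u\|).
\]
\item (Ergodicity: \cite{DOV}, \cite[Section 5]{PS}, \cite{CS}) For fixed $x$ and $s<t$, the process $y\mapsto\cL(x,s;y,t)+(x-y)^2/(t-s)$ is a rescaled Airy$_2$ process. It is stationary, ergodic and integrable.
\end{enumerate}
\end{theorem}

Part 1 is the cited statement after Brownian scaling, with $n=|a|^3/8$. The $\cL^a$ have small jumps in the time variables. Since their limit is continuous they are asymptotically equicontinuous, and we may take joint subsequential limits as we would for continuous functions.

\begin{proposition}[Limit shape]\label{P:LLN}
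Let $B$ be Brownian of drift $0$. Almost surely, for every $C>0$,
\[
\sup_{-Cn\le x\le y\le Cn}\big|B[(x,n)\to(y,1)]-\sqrt{8n(y-x)}\big|=o(n).
\]
\end{proposition}

This is the usual uniform form of the law of large numbers $\mathbb E\, B[(0,n)\to(1,1)]\sim\sqrt{8n}$, see \cite{HMO}. Scaling, Gaussian concentration and Borel--Cantelli give it for integer $x,y$. Comparing with neighboring integer endpoints costs only the oscillations of $B_1$ and $B_n$ on unit intervals.

Let $f_1,f_2$ be lines with slopes $b<a$. Their \textbf{Pitman transform} is
\[
\cP(f_1,f_2)=(f_1+M,\ f_2-M),\qquad M(x)=\sup_{z\le x}\,(f_2-f_1)(z).
\]
The new lines have slopes $a,b$.

\begin{theorem}[Burke property: \cite{HW}, {\cite[Theorem 4]{OY}}]\label{T:burke}
If $f_1,f_2$ are independent Brownian motions with drifts $b<a$, then $\cP(f_1,f_2)$ consists of independent Brownian motions with drifts $a,b$.
\end{theorem}

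\subsection{The Pitman isometry}

Two environments with $L$ lines are \textbf{isometric}, written $E\sim E'$, if
\[
E[(\bx,L)\to(\by,1)]=E'[(\bx,L)\to(\by,1)]\qquad\text{for all }k\text{ and }\bx,\by\in\R^k_\le.
\]
The next lemma is well known, see \cite[Section 4]{DOV} and \cite[Section 4.2]{DV}. We include a proof because it is short.

\begin{lemma}\label{L:pitman}
We have $\cP R\cP=R$. Applying $\cP$ to two adjacent lines of a finite environment, the upper of which has the smaller slope, gives an isometric environment.
\end{lemma}

\begin{proof}
Let $d=f_2-f_1$. For $l\le r$ we claim that
\begin{equation}\label{E:max}
\max_{[l,r]}(d-2M)=\max_{[l,r]}d-M(l)-M(r).
\end{equation}
This is clear if $M(l)=M(r)$. Otherwise $\max_{[l,r]}d=M(r)$, while $d-2M\le -M(l)$ on $[l,r]$, with equality at the first point where $d=M(l)$. This proves \eqref{E:max}. Letting $r\to\infty$ gives $\sup_{[l,\infty)}(d-2M)=-M(l)$, which is the identity $\cP R\cP=R$.

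Now apply $\cP$ to lines $i,i+1$ of an environment. Fix all coordinates of a disjoint tuple except $\pi^1_i,\dots,\pi^k_i$, and write $x_j=\pi^j_{i+1}$, $y_j=\pi^j_{i-1}$. The free coordinates range independently over the intervals
\[
[l_j,r_j]=[x_j\vee y_{j-1},\ y_j\wedge x_{j+1}],\qquad y_0=-\infty,\quad x_{k+1}=\infty .
\]
The two lines contribute $\sum_j f_1(y_j)-f_2(x_j)+d(\pi^j_i)$ to the length. By \eqref{E:max}, the transform changes the maximum of this sum by $\sum_j M(x_j)+M(y_j)-M(l_j)-M(r_j)$. This is zero, since $l_1=x_1$, $r_k=y_k$ and $\{r_j,l_{j+1}\}=\{y_j,x_{j+1}\}$.
\end{proof}

\section{Sorting paths and the rule of signs}\label{S:signs}

This section is deterministic. Given an environment $E$ and a \textbf{source} $p=(z,m)$, define for $y\ge z$ and $k\le m$
\begin{equation}\label{E:P}
P(y)=E[(z,m)\to(y,1)],\qquad P_k(y)=E[(z^k,m)\to(y^k,1)].
\end{equation}
We compare these with the \textbf{profile} of $k$ lines $g=(g_1,\dots,g_k)$, defined on $\R^k_\le$ by
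\[
H_g(\by)=\sum_{i=1}^k g_i(v)+g[(v^k,k)\to(\by,1)],\qquad v\le y_1.
\]
By \eqref{E:disjoint}, every disjoint tuple that ends at $(\by,1)$ and starts on or below line $k$ satisfies
\begin{equation}\label{E:frozen}
\pi^j_j\le\pi^k_k\quad\text{and}\quad y_1\le\pi^j_{j-1},\qquad 1\le j\le k.
\end{equation}
That is, path $j$ occupies line $j$ throughout $[\pi^k_k,y_1]$. In particular, $H_g$ does not depend on $v$. For $x\le y$ we have
\begin{equation}\label{E:Hg}
H_g(x^k)=\sum_{i=1}^k g_i(x),\qquad H_g(x^{k-1},y)=H_g(x^k)+g[(x,k)\to(y,1)].
\end{equation}

\begin{proposition}\label{P:signs}
Let $E\sim E'$ be environments with $L$ lines. Suppose that the top $k$ lines $g$ of $E'$ have a common slope, and that all other lines of $E'$ have smaller slopes. Let $H=H_g$, and define $P,P_k$ in $E$ from any source $(z,m)$ with $m\le L$.
\begin{enumerate}
\item (Rule of signs) Let $D(y)=g[(x,k)\to(y,1)]-P(y)$. For $x\vee z\le y_0\le y_1\le y_2\le y_3$,
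\begin{equation}\label{E:rule}
D(y_0)>D(y_1)\ \text{ and }\ D(y_2)>D(y_3)\quad\implies\quad D(y_1)\ge D(y_2).
\end{equation}
\item (Comparison) If $k\le m$ and $z\le w'\le w\le y\le y'$, then
\begin{align}
H(y^{k-1},y')-H(y^k)<P(y')-P(y)&\implies H(y^k)-H(w^k)\le P_k(y)-P_k(w),\label{E:compA}\\
H(w^k)-H(w',w^{k-1})>P(w)-P(w')&\implies H(y^k)-H(w^k)\ge P_k(y)-P_k(w).\label{E:compB}
\end{align}
\end{enumerate}
\end{proposition}

Each implication has strict hypotheses and a weak conclusion. It is therefore a \emph{closed} condition on the values involved, and passes to limits.

The proof needs two lemmas. The first realizes $H$ as a multi-path value in $E$.

\begin{lemma}\label{L:frozen}
In the setting of Proposition \ref{P:signs}, let $K\subset\R^k_\le$ be bounded. For all sufficiently negative $u$, the difference $E[(u^k,L)\to(\by,1)]-H_g(\by)$ is constant in $\by\in K$.
\end{lemma}

\begin{proof}
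By isometry we may work in $E'$. Let $v$ be a lower bound for all coordinates of points in $K$. Replacing each line by the linear function with the same slope changes the lengths of tuples from $(u^k,L)$ to $K$ by $o(|u|)$, uniformly. If $\pi^k_k>v$, then the last path spends time at least $v-u$ below line $k$. For very negative $u$, such a tuple is shorter than one that spends no time below line $k$. So every optimizer has $\pi^k_k\le v$.

By \eqref{E:frozen}, a tuple with $\pi^k_k\le v$ has its $j$th path on line $j$ at time $v$. Its parts before and after time $v$ can be optimized separately, which gives
\[
E'[(u^k,L)\to(\by,1)]=E'[(u^k,L)\to(v^k,1)]+g[(v^k,k)\to(\by,1)].\qedhere
\]
\end{proof}

Each claim in Proposition \ref{P:signs} involves finitely many differences of values of $H$. For the rest of this section we may therefore take $H(\by)=E[(u^k,L)\to(\by,1)]$. By \eqref{E:Hg} we may also take $D=h-P$, where $h(y)=H(x^{k-1},y)$.

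We use one operation on paths. Suppose that $\alpha,\beta$ end on line $1$, start on or below line $r$, and satisfy $\alpha_r\le\beta_{r-1}$. To \textbf{sort $(\alpha,\beta)$ at line $r$}, replace $(\alpha_i,\beta_i)$ by $(\alpha_i\wedge\beta_i,\alpha_i\vee\beta_i)$ for all $i<r$. The results are paths with the original starting points. Their total length is unchanged, because a path from line $n$ to line $1$ has length
\[
E_1(\pi_0)+\sum_{i=1}^{n-1}(E_{i+1}-E_i)(\pi_i)-E_n(\pi_n).
\]
Two facts are immediate from \eqref{E:disjoint}. First, a tuple stays disjoint if the coordinates of its first path decrease, or those of its last path increase. Second, if $\alpha,\beta$ are disjoint tuples with $\alpha^j_r\le\beta^j_r$ for all $j$, then both stay disjoint when every pair $(\alpha^j,\beta^j)$ is sorted at line $r$.

\begin{lemma}\label{L:descent}
Let $y\le y'$ and $D(y)>D(y')$. If $\pi$ is an optimizer for $h(y)$ and $\gamma$ is a geodesic for $P(y')$, then $\pi^k_{r-1}<\gamma_r$ for $1\le r\le m$. In particular, $\pi^j_m<z$ for all $j$.
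\end{lemma}

\begin{proof}
If $\gamma_r\le\pi^k_{r-1}$, sort $(\gamma,\pi^k)$ at line $r$. This exchanges the endpoints $y,y'$ and can only increase the coordinates of $\pi^k$. Hence $h(y')+P(y)\ge h(y)+P(y')$, a contradiction. The last claim follows from $\pi^j_m\le\pi^k_{m-1}<\gamma_m=z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:signs}]
\textbf{Part 1.} Let $\rho$ and $\pi$ be optimizers for $h(y_0)$ and $h(y_2)$, and let $\gamma$ be a geodesic for $P(y_1)$. When $k=1$, statements about $\pi^{k-1}$ below should be omitted.

First sort $(\pi^j,\rho^{j+1})$ at line $L$ for all $j<k$. All these paths start at $u$, so the two $(k-1)$-tuples stay disjoint. Since $\pi^{k-1}$ can only decrease and $\rho^2$ can only increase, the full tuples $\pi,\rho$ stay disjoint too. No endpoint moves, as $\pi^j_0=x\le\rho^{j+1}_0$. The total length is unchanged, so both tuples are still optimizers. Thus we may assume $\pi^{k-1}\le\rho^k$ coordinatewise.

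Applying Lemma \ref{L:descent} to the two descents of $D$ gives
\[
\pi^{k-1}_{r-1}\le\rho^k_{r-1}<\gamma_r\quad(1\le r\le m),\qquad\qquad \pi^k_m<z.
\]
The second inequality allows us to sort $(\pi^k,\gamma)$ at line $m$. The first shows that the new last path is still disjoint from $\pi^{k-1}$. The endpoints $y_1,y_2$ are exchanged, so $h(y_1)+P(y_2)\ge h(y_2)+P(y_1)$. This is \eqref{E:rule}.

\textbf{Part 2.} The hypothesis of \eqref{E:compA} says that $D(y)>D(y')$ when $x=y$. By Lemma \ref{L:descent}, an optimizer $\pi$ for $H(y^k)$ has $\pi^j_m<z$ for all $j$. Let $\gamma$ be an optimizer for $P_k(w)$. Sorting all pairs $(\pi^j,\gamma^j)$ at line $m$ gives $H(w^k)+P_k(y)\ge H(y^k)+P_k(w)$.

For \eqref{E:compB}, let $\pi$ be an optimizer for $H(w^k)$. If $\pi^1_m\le z$, we can sort $\pi^1$ with a geodesic for $P(w')$ at line $m$. This gives $H(w',w^{k-1})+P(w)\ge H(w^k)+P(w')$, contrary to the hypothesis. So $\pi^j_m>z$ for all $j$. Let $\gamma$ be an optimizer for $P_k(y)$. Sorting all pairs $(\gamma^j,\pi^j)$ at line $m$ gives $H(y^k)+P_k(w)\ge H(w^k)+P_k(y)$.
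\end{proof}

\section{From Pitman arrays to the Busemann shear}\label{S:shear}

In this section we prove Theorem \ref{T:main}.1. The argument for Busemann limits covers the directed landscape at the same time.

\subsection{The Pitman array}

Label each edge of the quadrant $\Z_{\ge0}^2$ with a line. A \textbf{staircase} is a finite lattice path with horizontal steps $(1,0)$ and vertical steps $(0,1)$. Reading its labels in order gives an environment. A random labelling is an \textbf{array with drifts $b<a$} if the following hold.
\begin{enumerate}
\item[(i)] The labels along any staircase are independent Brownian motions, with drift $b$ on horizontal steps and drift $a$ on vertical steps.
\item[(ii)] In each unit square, $\cP$ maps the pair read along the horizontal-then-vertical staircase to the pair read along the vertical-then-horizontal staircase.
\end{enumerate}
The \textbf{boundary} of the array is the pair $(f,g)$ of infinite environments read along the horizontal and vertical axes.

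\begin{lemma}\label{L:array}
For all $b<a$ there is an array with drifts $b<a$, unique in law. Any two of its staircases with the same endpoints give isometric environments. If its boundary is $(f,g)$, then $(Rg,Rf)$ is the boundary of an array with drifts $-a<-b$.
\end{lemma}

\begin{proof}
In a finite rectangle, put independent Brownian motions on the corner-to-corner staircase that takes its horizontal steps first. Rule (ii) determines the other labels. Every other corner-to-corner staircase is reached by flipping unit squares one at a time. Each flip preserves (i) by Theorem \ref{T:burke} and is an isometry by Lemma \ref{L:pitman}. Since (i) and (ii) determine the law on each rectangle, these laws are consistent and extend to the quadrant. For the last claim, apply $R$ to all labels, exchange the axes, and use $\cP R\cP=R$.
\end{proof}

\subsection{Multi-path Busemann functions}

We call $k$ lines $g$ \textbf{compatible} with an infinite environment $f$ if \eqref{E:compA} and \eqref{E:compB} hold for $H=H_g$ and every source $(z,m)$ with $m\ge k$, where $P,P_k$ are computed in $f$. Compatibility with $\cL$ is defined in the same way. In that case the sources are the points $(z,s)$ with $s<0$, we set
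\[
P(y)=\cL(z,s;y,0),\qquad P_k(y)=\cL(z^k,s;y^k,0),
\]
and we drop the restriction $z\le w'$.

\begin{lemma}\label{L:compatible}
If $(f,g)$ is the boundary of an array, then almost surely $(g_1,\dots,g_k)$ is compatible with $f$ for every $k$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{P:signs}.2 to the two outer staircases from $(0,0)$ to $(m,k)$. One begins with $f_1,\dots,f_m$. The other consists of $g_1,\dots,g_k$ followed by lines of smaller slope.
\end{proof}

By a \textbf{model} we mean either an infinite Brownian environment of drift $b$, with $I=(b,\infty)$, or the directed landscape, with $I=\R$. For $\lambda\in I$ and $t<0$, define the source
\[
p^\lambda_t=(t,\fl{(\lambda-b)^2|t|/2})\qquad\text{or}\qquad p^\lambda_t=(\lambda|t|/2,t),
\]
respectively. Write $P^{\lambda,t},P_k^{\lambda,t}$ for the functions $P,P_k$ with this source. By Proposition \ref{P:LLN} or Theorem \ref{T:inputs}.3, almost surely, for all $\lambda\in I$, $y\in\R$ and $|\eta|<1$,
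\begin{equation}\label{E:phi}
\lim_{t\to-\infty}\frac{P^{\lambda,t}(y+\eta|t|)}{|t|}=\varphi_\lambda(\eta),\qquad\text{where}\quad\varphi_\lambda'(0)=\lambda.
\end{equation}
Explicitly, $\varphi_\lambda(\eta)$ is $2(\lambda-b)\sqrt{1+\eta}+b(1+\eta)$ in the first case and $-(\lambda/2-\eta)^2$ in the second.

\begin{proposition}\label{P:busemann}
Fix a model and $k\in\N$. Suppose that for each rational $\mu\in I$ there is a $k$-line Brownian environment $g^{(\mu)}$ of drift $\mu$ that is almost surely compatible with the model. Let $g$ be any almost surely compatible $k$-line Brownian environment, of drift $\lambda\in I$. Then almost surely, for all $x$,
\[
\sum_{i=1}^kg_i(x)=\lim_{t\to-\infty}P^{\lambda,t}_k(x)-P^{\lambda,t}_k(0).
\]
\end{proposition}

\begin{proof}
For $w\le y$, write $\Delta g=H_g(y^k)-H_g(w^k)$ and $\Delta^\kappa_t=P^{\kappa,t}_k(y)-P^{\kappa,t}_k(w)$. Work on the event where \eqref{E:phi} holds. Let $g'$ be any $k$ compatible lines of slope $\mu$, and let $\kappa\in I$. We claim that for all sufficiently negative $t$,
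\begin{equation}\label{E:sandwich}
\Delta g'\le\Delta^\kappa_t\quad\text{if }\mu<\kappa,\qquad\qquad \Delta g'\ge\Delta^\kappa_t\quad\text{if }\mu>\kappa.
\end{equation}
The definition of the profile gives $H_{g'}(\by)=\mu\sum_jy_j+o(\|\by\|)$. If $\mu<\kappa$, choose $\eta\in(0,1)$ with $\mu\eta<\varphi_\kappa(\eta)-\varphi_\kappa(0)$. Then the hypothesis of \eqref{E:compA} eventually holds with $y'=y+\eta|t|$. If $\mu>\kappa$, choose $\eta\in(0,1)$ with $\mu\eta>\varphi_\kappa(0)-\varphi_\kappa(-\eta)$ and use \eqref{E:compB} with $w'=w-\eta|t|$. This proves \eqref{E:sandwich}.

Taking $\kappa$ between two slopes shows that $\Delta g'\le\Delta g''$ whenever $g',g''$ are compatible, have slopes in $I$, and $g'$ has the smaller slope. So for rational $\mu<\lambda<\nu$ in $I$, both $\Delta g$ and all limit points of $\Delta^\lambda_t$ lie in the interval
\[
[\Delta g^{(\mu)},\ \Delta g^{(\nu)}].
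\]
Its length decreases as $\mu\uparrow\lambda$ and $\nu\downarrow\lambda$, and has mean $k(\nu-\mu)(y-w)$. Hence almost surely the length tends to $0$ for all integers $w\le y$. It is a nonnegative additive function of $[w,y]$, so it then tends to $0$ for all real $w\le y$.
\end{proof}

For a Brownian model $f$, the environments $g^{(\mu)}$ always exist on an extension of the probability space. Indeed, we can sample an array for each rational $\mu>b$ conditionally on $f$, and use Lemma \ref{L:compatible}. Comparing with \eqref{E:shear} gives the following.

\begin{corollary}\label{C:unique}
Let $f$ be Brownian of drift $b$, and let $a>b$. Any $k$-line Brownian environment of drift $a$ that is almost surely compatible with $f$ equals the top $k$ lines of $f^{a-b}$. If $(f,g)$ is the boundary of an array with drifts $b<a$, then almost surely
\[
g=f^{a-b},\qquad f=g^{b-a}.
\]
\end{corollary}

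\begin{proof}
Lemma \ref{L:compatible} and Proposition \ref{P:busemann}, for every $k$, give $g=f^{a-b}$. The same statement for $(Rg,Rf)$ gives $f=g^{b-a}$. For the first claim we adopt the convention, used from now on, that compatibility of a $k$-line Brownian environment includes that of its top $j$ lines for each $j\le k$. Proposition \ref{P:busemann} then identifies all of its partial sums.
\end{proof}

\subsection{The group law}

\begin{proof}[Proof of Theorem \ref{T:main}.1]
Corollary \ref{C:unique} shows that all shears of a Brownian environment exist and have the stated law. It also shows that opposite shears are inverse to each other. It remains to treat three distinct drifts $b<a<c$.

Let $(f,g)$ be the boundary of an array with drifts $b<a$. Fix $k$, and let $Z$ be an independent $k$-line Brownian environment of drift $c$. Append $Z$ below each of the two outer staircases from $(0,0)$ to $(n,n)$. The two resulting environments begin with $f_1,\dots,f_n$ and $g_1,\dots,g_n$, and are related by Pitman transforms. Starting from the first, use further Pitman transforms to move $Z_1$ to position $1$, then $Z_2$ to position $2$, and so on. This gives a third isometric environment. By Theorem \ref{T:burke}, its top $k$ lines $h^{(n)}$ are Brownian of drift $c$, and its other lines have smaller drifts.

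By Proposition \ref{P:signs}.2, the profile of $h^{(n)}$ satisfies \eqref{E:compA} and \eqref{E:compB} with respect to both $f$ and $g$, for all sources with $k\le m\le n$. The same holds for the top $j$ lines of $h^{(n)}$, since they come from the same construction applied to $Z_1,\dots,Z_j$. The triples $(f,g,h^{(n)})$ are tight, and these conditions are closed. So in a subsequential limit in law $(f,g,h)$, the environment $h$ is compatible with both $f$ and $g$. By Corollary \ref{C:unique}, the top $k$ lines of $f^{c-b}$ and $g^{c-a}$ agree. Since $k$ was arbitrary, $f^{c-b}=g^{c-a}$ almost surely.

As opposite shears are inverse, each of the three environments $f$, $g$, $f^{c-b}$ is now a shear of each of the others, by the difference of their drifts. Any three distinct drifts arise in this way, so the group law follows.
\end{proof}

In particular, $B^a=(B^b)^{a-b}$. Together with Corollary \ref{C:unique}, this gives the only property of the coupling that we will need.

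\begin{corollary}\label{C:boundary}
For $b<a$, the pair $(B^b,B^a)$ has the law of the boundary of an array with drifts $b<a$.
\end{corollary}

\section{RSK for the directed landscape}\label{S:landscape}

We now prove Theorem \ref{T:main}.2 and \ref{T:main}.3. Let $b<a$ tend to $-\infty$ along an arbitrary sequence of pairs. For random functions depending on $(a,b)$, write $U\approx V$ if $U-V\to0$ in probability, uniformly on compact sets.

\subsection{One square}

Fix $\delta>0$. For $c<0$, let $n_c=\lceil\delta|c|^3/8\rceil$ and $\ell_c=\delta|c|/4$. A \textbf{$c$-block} is a Brownian environment $F$ of drift $c$ with $n_c$ lines. Its \textbf{sheet anchored at $v\in\R$} is
\[
\cS^v_F(x,y)=F[(v-\ell_c+x,n_c)\to(v+y,1)]-\delta c^2/4.
\]
Fix an integer $K\ge0$, and let $F$ consist of lines $Kn_c+1,\dots,(K+1)n_c$ of $B^c$. Then as $c\to-\infty$,
\begin{equation}\label{E:block}
\cS^{-K\ell_c}_F\approx\cL^c(\,\cdot\,,-(K+1)\delta;\,\cdot\,,-K\delta).
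\end{equation}
Indeed, the two sides differ only through rounding. This shifts the time arguments of $\cL^c$ by $O(|c|^{-3})$, the space arguments by $O(|c|^{-2})$ and the centering by $O(|c|^{-1})$, so \eqref{E:block} follows from Theorem \ref{T:inputs}.1. In particular, the sheet of any $c$-block, with any deterministic anchor, converges in law to $\cL(\cdot,-\delta;\cdot,0)$.

\begin{proposition}\label{P:square}
Let $F,X$ be $b$-blocks and let $G,Y$ be $a$-blocks, with $(F,Y)\sim(G,X)$ almost surely. Then for any deterministic $v=v(a,b)$,
\[
\cS^v_F\approx\cS^v_G\qquad\text{and}\qquad\cS^{v-\ell_b}_Y\approx\cS^{v-\ell_a}_X.
\]
\end{proposition}

\begin{proof}
Let $(\cS,\cS')$ be a subsequential limit in law of $(\cS^v_F,\cS^v_G)$. For the first claim we must show that $\cS=\cS'$.

Apply Proposition \ref{P:signs}.1 with $E=(F,Y)$, $E'=(G,X)$ and $g=G$. Take the source $(v-\ell_b+z,n_b)$, and use $v-\ell_a+x$ in place of $x$. We find that $y\mapsto\cS^v_G(x,y)-\cS^v_F(z,y)$ satisfies \eqref{E:rule} on $y\ge(x-\ell_a)\vee(z-\ell_b)$. This condition is closed, and $\ell_a,\ell_b\to\infty$. Hence almost surely, for all $x,z$, the function
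\[
D_{x,z}(y)=\cS'(x,y)-\cS(z,y)
\]
satisfies \eqref{E:rule} on all of $\R$.

Let $z>x$. By Theorem \ref{T:inputs}.3, $D_{x,z}(y)=-2(z-x)y/\delta+o(|y|)$. Given $y_1\le y_2$, the hypotheses of \eqref{E:rule} therefore hold for $y_0$ sufficiently negative and $y_3$ sufficiently positive. So $D_{x,z}$ is nonincreasing. Letting $z\downarrow x$ shows that $D_{x,x}$ is nonincreasing as well.

For fixed $x$, Theorem \ref{T:inputs}.4 and the ergodic theorem show that the averages of $D_{x,x}$ over $[0,T]$ and over $[-T,0]$ almost surely tend to $0$ as $T\to\infty$. A monotone function with this property vanishes. Using all rational $x$ and continuity, we get $\cS=\cS'$.

For the second claim, rotate by $180$ degrees. For an environment $E$ with $L$ lines, set
\[
\hat E_i(x)=-E_{L+1-i}(v-\ell_a-\ell_b-x).
\]
Rotation maps disjoint tuples to disjoint tuples of the same length, and $c$-blocks to $c$-blocks. Thus $(\hat X,\hat G)\sim(\hat Y,\hat F)$, and the first claim gives $\cS^0_{\hat X}\approx\cS^0_{\hat Y}$. Finally,
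\[
\cS^0_{\hat X}(x,y)=\cS^{v-\ell_a}_X(-y,-x),\qquad \cS^0_{\hat Y}(x,y)=\cS^{v-\ell_b}_Y(-y,-x).\qedhere
\]
\end{proof}

\subsection{From one square to the half-plane}

\begin{proof}[Proof of Theorem \ref{T:main}.2]
By Corollary \ref{C:boundary}, we may take $(B^b,B^a)$ to be the boundary of an array. Fix $\delta>0$, and consider the coarse grid with vertices $(in_b,jn_a)$ for $i,j\ge0$. Each horizontal edge of this grid carries a $b$-block and each vertical edge carries an $a$-block. Let $\cS^\to_{i,j}$ and $\cS^\uparrow_{i,j}$ be the sheets of the two blocks leaving $(in_b,jn_a)$, both anchored at $-i\ell_b-j\ell_a$.

The two ways around a cell of the coarse grid are isometric by Lemma \ref{L:array}. So Proposition \ref{P:square} gives, for all fixed $i,j$,
\[
\cS^\to_{i,j}\approx\cS^\uparrow_{i,j},\qquad\cS^\uparrow_{i+1,j}\approx\cS^\to_{i,j+1}.
\]
Using these relations alternately along an antidiagonal, we get for each fixed $K\ge0$
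\[
\cS^\to_{K,0}\approx\cS^\uparrow_{K,0}\approx\cS^\to_{K-1,1}\approx\cS^\uparrow_{K-1,1}\approx\dots\approx\cS^\to_{0,K}\approx\cS^\uparrow_{0,K}.
\]
The first block in this chain lies in $B^b$ and the last lies in $B^a$. By \eqref{E:block},
\begin{equation}\label{E:slab}
\cL^b(\,\cdot\,,-(K+1)\delta;\,\cdot\,,-K\delta)\approx\cL^a(\,\cdot\,,-(K+1)\delta;\,\cdot\,,-K\delta).
\end{equation}

Now take a subsequential limit in law of $(\cL^b,\cL^a)$. It is a pair of extended directed landscapes on $\fX$. By \eqref{E:slab}, their single-path values agree across every interval $[-(K+1)2^{-j},-K2^{-j}]$. By metric composition they agree for all dyadic times, and by continuity for all $s<t\le0$. The multi-path values are determined by the single-path values, so the two landscapes are equal.

Thus $\cL^b\approx\cL^a$ along every sequence $b<a\to-\infty$. So $\cL^a$ is Cauchy in probability for uniform convergence on compact sets, and it converges. Its limit is a directed landscape by Theorem \ref{T:inputs}.1.
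\end{proof}

\subsection{The Busemann relation}

\begin{proof}[Proof of Theorem \ref{T:main}.3]
Choose a sequence $b\to-\infty$ along which $\cL^b\to\cL$ almost surely. Fix $k\in\N$ and $\mu\in\R$. By Corollary \ref{C:boundary} and Lemma \ref{L:compatible}, the lines $(B^\mu_1,\dots,B^\mu_k)$ are almost surely compatible with $B^b$ for every $b<\mu$ in this sequence.

For $s<0$, consider the source $(z,s)_b$ in $B^b$. Its spatial coordinate tends to $-\infty$ and its line index tends to $\infty$. Up to additive constants, the functions \eqref{E:P} for this source are $\cL^b(z,s;y,0)$ and $\cL^b(z^k,s;y^k,0)$. Since \eqref{E:compA} and \eqref{E:compB} are closed conditions, $(B^\mu_1,\dots,B^\mu_k)$ is almost surely compatible with $\cL$.

This holds for every $k$, for all rational $\mu$ and for $\mu=a$. Proposition \ref{P:busemann}, applied to the model $\cL$ with $\lambda=a$, completes the proof.
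\end{proof}

\begin{remark}
The whole-plane version in \cite[Section 6.2]{DV} follows at once. Index $B$ by $\Z$, and shear the lines $B_i$, $i\le0$, after conjugating by the rotation $B_i(x)\mapsto-B_{1-i}(-x)$. Then \eqref{E:La} makes sense for all $s<t$, and Theorem \ref{T:inputs}.1 holds on this larger domain. Any subsequential limit of $(\cL^b,\cL^a)$ is a pair of landscapes that agree on both half-planes, and hence everywhere by metric composition. So $\cL^a$ converges in probability on the whole plane.
\end{remark}

\end{document}
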